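# A short proof of the stress estimates for two nearly touching rigid particles in three-dimensional Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li and Xu bounding $\nabla u$, $\nabla^2u$, $p$ and $\nabla p$ for Stokes flow between two nearly touching rigid particles in $\mathbb R^3$. The proof uses one approximate solution, one weighted energy estimate, and the balance of force and torque. It needs no symmetry of the particles.

## 1. The theorem

Write $x=(x',x_3)$. Let $D\subset\mathbb R^3$ be a bounded $C^3$ domain. Let $D_1^0\subset\{x_3>0\}$ and $D_2^0\subset\{x_3<0\}$ be convex $C^3$ subdomains touching at the origin. Put
$$D_1=D_1^0+(0',\varepsilon/2),\qquad D_2=D_2^0-(0',\varepsilon/2),\qquad \Omega=D\setminus\overline{D_1\cup D_2},$$
and assume $\operatorname{dist}(D_1\cup D_2,\partial D)>\kappa_0$. For $|x'|\le 2R$ the facing boundaries, which we call the walls, are the graphs of
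$$z_1=\tfrac\varepsilon2+h_1(x'),\qquad z_2=-\tfrac\varepsilon2-h_2(x'),$$
where $h_i\in C^3$, $h_i(0)=0$ and $\nabla h_i(0)=0$. We assume that the contact is nondegenerate. After a rotation this means
$$h_1+h_2=\lambda_1x_1^2+\lambda_2x_2^2+O(|x'|^3),\qquad 0<\lambda_1\le\lambda_2 .$$
Set $B_s=\{|x'|<s\}$, $\Omega_s=\{x'\in B_s,\ z_2<x_3<z_1\}$ and $L=|\ln\varepsilon|$.

Let $e(u)=\frac12(\nabla u+\nabla u^T)$ and $\sigma=2\mu e(u)-pI$. Given $\varphi\in C^{2,\alpha}(\partial D)$ with $\int_{\partial D}\varphi\cdot\nu=0$, let $u\in H^1(D)\cap C^2(\overline\Omega)$ and $p\in C^1(\overline\Omega)$ solve
$$
\begin{gathered}
\mu\Delta u=\nabla p,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial D,\qquad e(u)=0\ \text{ in }D_i,\\
\int_{\partial D_i}\sigma\nu=0,\qquad \int_{\partial D_i}x\times\sigma\nu=0\qquad(i=1,2).
\end{gathered}\tag{1}
$$
Here $\nu$ is the outer normal of $D$ or $D_i$. We normalize $p$ to vanish at a fixed point of $\partial D$, and write $\|\varphi\|=\|\varphi\|_{C^{2,\alpha}(\partial D)}$.

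**Theorem 1.** *For $0<\varepsilon<\varepsilon_0$ we have, in $\Omega_R$,*
$$|\nabla u|+(\varepsilon+|x'|^2)^{1/2}|p|+(\varepsilon+|x'|^2)\big(|\nabla^2u|+|\nabla p|\big)\le C\,\frac{1+L|x'|}{L(\varepsilon+|x'|^2)}\,\|\varphi\|,$$
*and, in $\Omega\setminus\Omega_R$,*
$$|\nabla u|+|\nabla^2u|+|p|+|\nabla p|\le C\|\varphi\|.$$
*In particular,*
$$\|\nabla u\|_{L^\infty(\Omega)}\le \frac{C\|\varphi\|}{\varepsilon L},\qquad \|p\|_{L^\infty(\Omega)}\le\frac{C\|\varphi\|}{\varepsilon^{3/2}L}.$$
*The constants $C$ and $\varepsilon_0$ depend only on $\mu,\alpha,R,\kappa_0,\lambda_1$ and on the size and $C^3$ bounds of the three domains.*

### Earlier work

Ammari, Kang, Kim and Yu [1] treated two discs in the plane, and Li and Xu [10] treated planar convex inclusions. The case $h_1=h_2$, $\lambda_1=\lambda_2$ of Theorem 1 contains every assertion of the main theorem of Li and Xu [11, Theorem 1.1].

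Their proof splits $u$ into thirteen Dirichlet solutions and builds an exactly divergence-free auxiliary field and a pressure for each rigid mode. It then iterates a Caccioppoli inequality taken from [10], estimates a $6\times6$ matrix entry by entry, and applies Cramer's rule. Dong, Li, Teng and Zhang [5] extend this scheme, using further correctors, to radial profiles $h_1\neq h_2$. They obtain finer lower-order terms and, for smoother boundaries, derivatives up to order seven.

### What is new

We do not decompose $u$. We subtract a single Couette–Poiseuille field, which need not be divergence free, and test the equation for the remainder $(w,q)$ once, with
$$Ww+\beta\,\bar q\,\nabla W .$$
Here $W$ is an explicit weight, $\beta$ is the Poiseuille profile, and $\bar q$ is the value of $q$ on the upper wall. The second summand cancels the pressure term produced by the first and leaves a positive term in its place. No iteration and no resistance matrix are needed. The proof also covers every nondegenerate contact, with unequal and non-radial profiles.

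Control of the pressure is the real difficulty. Let $\mathcal E(t)$ be the energy in the part of a gap of width $\delta$ lying over a disc of radius $t$. The local Stokes equations and the no-slip condition do not by themselves give
$$\mathcal E(t_1)\le C\delta^2(t_2-t_1)^{-2}\mathcal E(t_2),$$
as plane Poiseuille flow shows. We use no inequality of this kind, and no result from [5, 10, 11].

The approximate solution comes from classical lubrication theory; see Cox [4]. Hillairet and Kelaï [8] justified that approximation in the energy norm and proved weighted estimates for the scalar Reynolds equation. Controlling a pressure by testing with a bubble function is familiar from mixed finite elements [3]. The new step is the weighted estimate for the Stokes system itself, Lemma 3.

Sections 2–6 prove Theorem 1. Section 7 is a complement that recovers the lower bound of [11] with an exact constant. The separate results of [11] on dimensions $d\ge4$ and on the Cauchy stress under symmetry are not treated here.

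## 2. Preliminaries

By scaling $p$ and by linearity, take $\mu=1$ and $\|\varphi\|=1$.

Besides Korn's inequality in $H^1_0$ and the solvability of the Stokes problem in a fixed domain [6, 9], we use only the classical local Schauder estimate [2, 7]:

> **(S)** Let $V$ be a bounded Lipschitz domain and $\Gamma\subset\partial V$ a relatively open $C^3$ piece, possibly empty. Let $V'\subset V$ have positive distance from $\partial V\setminus\Gamma$. If $-\Delta w+\nabla q=f$ and $\operatorname{div}w=g$ in $V$, and $w=\psi$ on $\Gamma$, then
> $$\|w\|_{C^{2,\alpha}(V')}+\|\nabla q\|_{C^{\alpha}(V')}\le C\big(\|w\|_{H^1(V)}+\|f\|_{C^1(V)}+\|g\|_{C^2(V)}+\|\psi\|_{C^{2,\alpha}(\Gamma)}\big).$$
> The constant depends only on $\alpha$, that distance, the size and Lipschitz character of $V$, and the $C^3$ bounds of $\Gamma$.

We apply (S) only on domains whose shape does not degenerate as $\varepsilon\to0$.

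**Bounds away from the contact.** Let $\Phi$ be the Stokes flow in $D$, without particles, with boundary value $\varphi$. The $\kappa_0/2$-neighbourhood of $D_1^0\cup D_2^0$ is star-shaped about $0$. There $\Phi=\operatorname{curl}A$, with $A(x)=\int_0^1 t\,\Phi(tx)\times x\,dt$. Let $\chi$ be a fixed cutoff supported in this neighbourhood and equal to $1$ near both particles.

The field $\Psi=\Phi-\operatorname{curl}(\chi A)$ is divergence free, equals $\varphi$ on $\partial D$, and vanishes on both particles. Testing (1) with $u-\Psi$ gives $\int_D e(u):e(u-\Psi)=0$. Korn's inequality in $H^1_0(D)$ then gives $\|u\|_{H^1(D)}\le C$.

In particular the rigid motions $U_i=u|_{D_i}$ have bounded coefficients. Write
$$r=U_1-U_2=a+\omega\times x,\qquad |a|+|\omega|\le C .$$
For fixed $s>0$, the particles stay uniformly separated outside $\Omega_s$. So (S), followed by integration of $\nabla p$ along paths, gives
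$$|u|+|\nabla u|+|\nabla^2u|+|p|+|\nabla p|\le C_s\quad\text{in }\Omega\setminus\Omega_s. \tag{2}$$

**Notation in the gap.** We work in $\Omega_{2s}$ with $\varepsilon\le s^2$, where the small number $s$ will be fixed in Lemma 3. Until then, the constants in $\lesssim$, $\simeq$ and $O(\cdot)$ do not depend on $s$. Put
$$\delta=z_1-z_2,\qquad \gamma=\varepsilon+\lambda_1x_1^2+\lambda_2x_2^2,\qquad \rho=\sqrt\gamma .$$
For small $s$ we have $\rho\lesssim s$, $\rho\le1$, $\delta\simeq\rho^2$, and
$$|\nabla^jz_i|\lesssim\rho^{2-j}\quad(j\le3),\qquad |\nabla^j(\delta^3-\gamma^3)|\lesssim\rho^{7-j}\quad(j\le 1). \tag{3}$$
The Couette and Poiseuille profiles are
$$t=\frac{x_3-z_2}{\delta},\qquad \beta=\tfrac12(z_1-x_3)(x_3-z_2).$$
Integrals in $x_3$ always run from $z_2$ to $z_1$. The function $\beta$ vanishes on both walls, and
$$\partial_3^2\beta=-1,\qquad \int\beta\,dx_3=\frac{\delta^3}{12}.$$
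Gradients of functions of $x'$ are regarded as horizontal vectors in $\mathbb R^3$.

## 3. The approximate solution

Let $H=\frac12\nabla^2(h_1-h_2)(0)$ and $x^\perp=(-x_2,x_1)$. Define
$$S(x')=r_3-(a'+\omega_3x^\perp)\cdot Hx'=a_3+b\cdot x'-\omega_3\,x^\perp\!\cdot Hx',$$
where $b=(-\omega_2,\omega_1)-Ha'$. We measure the relative motion of the particles by
$$m=|a'|+|b|+\frac{|a_3|}{\sqrt\varepsilon},\qquad\text{and put}\qquad M=m+\rho,\qquad E=\frac M\rho .$$
Note that $|\omega_1|+|\omega_2|\lesssim m$.

We solve the Reynolds equation
$$\operatorname{div}(\gamma^3\nabla P)=12S \tag{4}$$
explicitly. With $\Lambda=\lambda_1+\lambda_2$,
$$\operatorname{div}\big(\gamma^3\nabla(Q/\gamma^2)\big)=\mathcal AQ:=\gamma\Delta Q-\nabla\gamma\cdot\nabla Q-4\Lambda Q.$$
On monomials,
$$\mathcal A1=-4\Lambda,\qquad \mathcal Ax_j=-(2\lambda_j+4\Lambda)x_j,$$
$$\mathcal A(x_1x_2)=-6\Lambda x_1x_2,\qquad \mathcal Ax_j^2=2\gamma-4(\lambda_j+\Lambda)x_j^2 .$$
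In the basis $\varepsilon,\ x_1x_2,\ x_1^2,\ x_2^2$, the matrix of $\mathcal A$ is independent of $\varepsilon$ and block triangular. It is invertible, since its $2\times2$ block has determinant $24\Lambda^2$. Hence (4) has the solution
$$P=-\frac{c_0a_3+c_1b_1x_1+c_2b_2x_2+Q_2}{\gamma^2},\qquad c_0=\frac3\Lambda,\quad c_j=\frac6{\lambda_j+2\Lambda}, \tag{5}$$
where $Q_2$ is a combination of $\varepsilon,x_1x_2,x_1^2,x_2^2$ with bounded coefficients. (In the setting of [11], $H=0$ and $Q_2=0$.) It follows that $|\nabla^jP|\lesssim M\rho^{-3-j}$ for each $j$.

Define
$$v=t\,r-\beta\nabla P,\qquad w=u-U_2-v,\qquad q=p-P .$$
Then $w=0$ on both walls, and
$$-\Delta w+\nabla q=f:=\Delta v-\nabla P,\qquad \operatorname{div}w=g:=-\operatorname{div}v. \tag{6}$$

**Lemma 2.** *For $j+k\le3$,*
$$|\nabla_{x'}^j\partial_3^kv'|+\rho^{-1}|\nabla_{x'}^j\partial_3^kv_3|\lesssim M\rho^{-j-2k}. \tag{7}$$
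*Moreover,*
$$\delta|f|+\delta^2|\nabla f|+|g|+\delta|\nabla g|+\delta^2|\nabla^2g|\lesssim E,\qquad \Big|\int g\,dx_3\Big|\lesssim\rho\,\delta E. \tag{8}$$

*Proof.* The factors $t,\ \beta,\ r',\ r_3,\ \nabla P$ are bounded by constant multiples of $1,\ \rho^4,\ M,\ M\rho,\ M\rho^{-4}$ respectively. By (3) and (5), up to order three, each horizontal derivative multiplies these bounds by at most $C\rho^{-1}$, and each vertical derivative by at most $C\rho^{-2}$. The Leibniz rule gives (7).

Since $\partial_3^2\beta=-1$, we have $f=\Delta_{x'}v+2\delta^{-1}\partial_3r$, where $|\partial_3r|\lesssim m$. So (7) gives the first part of (8).

For the second part, use
$$\operatorname{div}(tr)=r\cdot\nabla t,\qquad \delta\nabla t=\big(-t\nabla z_1-(1-t)\nabla z_2,\ 1\big),\qquad r'=a'+\omega_3x^\perp+O(\rho^2).$$
These give
$$\int\operatorname{div}(tr)\,dx_3=r_3-(a'+\omega_3x^\perp)\cdot\tfrac12\nabla(h_1-h_2)+O(\rho^3)=S+O(M\rho^2).$$
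By (3) and (4),
$$\int\operatorname{div}(\beta\nabla P)\,dx_3=\tfrac1{12}\operatorname{div}(\delta^3\nabla P)=S+O(M\rho^2).$$
Subtract, and note that $M\rho^2\simeq\rho\delta E$. ∎

## 4. The weighted energy estimate

We measure the remainder by three functions of $x'$:
$$G=\max_{z_2\le x_3\le z_1}\big(|\nabla w|+\delta|\nabla^2w|+\delta|\nabla q|\big),\qquad \bar q=q(x',z_1(x')),\qquad Z=G+\rho|\bar q| .$$
Directly from these definitions,
$$|w|\le\delta G,\qquad |q-\bar q|\le G,\qquad \delta|\nabla\bar q|\lesssim G. \tag{9}$$

For $x'\in B_s$ let $K(x')=\{y\in\Omega_{2s}:|y'-x'|<\delta(x')\}$. On this cell $\rho\simeq\rho(x')$. After dilation by $1/\delta(x')$, the cell has unit radius and thickness $\simeq1$, and its walls are uniformly $C^3$. Apply (S) there, using (8) and the Poincaré inequality in $x_3$. This gives
$$G(x')^2\lesssim\delta(x')^{-3}\int_{K(x')}|\nabla w|^2+E(x')^2. \tag{10}$$

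**Lemma 3.** *There is a fixed small $s>0$ such that, for every $0<\tau\le1$, the weight $W=\gamma^{-1/2}(\gamma+\tau)^{-2}$ satisfies*
$$I:=\int_{B_s}W\delta Z^2\,dx'\le C\big(m^2\tau^{-3/2}+\tau^{-1/2}\big).$$

*Proof.* All constants below are independent of $\tau$. By (2), (5) and the boundedness of $a$ and $\omega$, the quantities $w,\nabla w,q,W,\nabla W$ are bounded by $C_s$ for $s\le|x'|<2s$. So all boundary terms on $|x'|=s$ are bounded by $C_s$.

*Step 1: the weight is a strict supersolution of the Reynolds operator.* We have $|\nabla^jW|\lesssim\rho^{-j}W$ for $j=1,2$. Also
$$\nabla W=-\theta W\,\frac{\nabla\gamma}{\gamma},\qquad \theta=\frac12+\frac{2\gamma}{\gamma+\tau}\in\Big[\frac12,\frac52\Big],$$
and $\theta$ increases with $\gamma$. Since $\Delta\gamma=2\lambda_1+2\lambda_2$ and $|\nabla\gamma|^2\le4\lambda_2\gamma$,
$$-\operatorname{div}(\gamma^3\nabla W)\ge\theta\gamma^2W\Big(\Delta\gamma+(2-\theta)\frac{|\nabla\gamma|^2}{\gamma}\Big)\ge\lambda_1\gamma^2W .$$
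By (3), replacing $\gamma^3$ by $\delta^3$ changes the left side by $O(\rho\gamma^2W)$. So for small $s$,
$$-\operatorname{div}(\delta^3\nabla W)\gtrsim\rho^2\delta W. \tag{11}$$

*Step 2: the test function.* Let $\xi=\beta\bar q\nabla W$ and $\zeta=Ww+\xi$. Since $\zeta$ vanishes on both walls, (6) gives
$$\int_{\Omega_s}\big(\nabla w:\nabla\zeta-q\operatorname{div}\zeta-f\cdot\zeta\big)\le C_s. \tag{12}$$
From (9), $\beta\lesssim\rho^4$ and $|\nabla_{x'}\beta|\lesssim\rho^3$, we get
$$|\zeta|\lesssim\delta WZ,\qquad |w||\nabla W|+|\nabla_{x'}\xi|\lesssim\rho WZ. \tag{13}$$

We integrate each term of (12) in $x_3$. Put $J=\bar q\int w\cdot\nabla W\,dx_3$. Because $\partial_3^2\xi=-\bar q\nabla W$ and $w$ vanishes on the walls, $\int\partial_3w\cdot\partial_3\xi\,dx_3=J$. Hence, by (13),
$$\int\nabla w:\nabla\zeta\,dx_3=W\int|\nabla w|^2dx_3+J+O(\rho W\delta Z^2).$$
Next, $\operatorname{div}\zeta=Wg+w\cdot\nabla W+\operatorname{div}_{x'}\xi$. In the products of $q$ with the last two terms, replace $q$ by $\bar q$. By (9) and (13),
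$$\int q\operatorname{div}\zeta\,dx_3=W\int qg\,dx_3+J+\tfrac1{12}\,\bar q\operatorname{div}(\bar q\,\delta^3\nabla W)+O(\rho W\delta Z^2).$$
**The two terms $J$ cancel in (12).** The source terms are controlled by (8), (9) and (13):
$$\Big|\int qg\,dx_3\Big|\le G\int|g|\,dx_3+|\bar q|\,\Big|\int g\,dx_3\Big|\lesssim\delta EZ,\qquad \int|f\cdot\zeta|\,dx_3\lesssim W\delta EZ .$$
The remaining pressure term is a divergence plus a term that is positive by (11):
$$-\bar q\operatorname{div}(\bar q\,\delta^3\nabla W)=-\tfrac12\operatorname{div}(\bar q^2\delta^3\nabla W)-\tfrac12\,\bar q^2\operatorname{div}(\delta^3\nabla W).$$
Integrating over $B_s$ and using $\rho\lesssim s$, we obtain
$$\int_{\Omega_s}W|\nabla w|^2+\int_{B_s}W\delta\rho^2\bar q^2\lesssim sI+\int_{B_s}W\delta EZ+C_s. \tag{14}$$

*Step 3: absorption.* Multiply (10) by $W\delta$ and integrate over $B_s$. On each cell, $W$ and $\delta$ are comparable to their values at the centre. A given point $y$ lies in $K(x')$ only for $x'$ in a set of area $\lesssim\delta(y')^2$. So Fubini's theorem gives
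$$\int_{B_s}W\delta G^2\lesssim\int_{\Omega_s}W|\nabla w|^2+\int_{B_s}W\delta E^2+C_s .$$
Combining this with (14) and $EZ\le sZ^2+s^{-1}E^2$, we find
$$I\le CsI+C_s\int_{B_s}W\delta E^2+C_s ,$$
with $C$ independent of $s$. Fix $s$ so that $Cs\le\frac12$. Finally, $\delta E^2\lesssim m^2+\gamma$, and taking $y=\gamma(x')$ as the variable of integration gives
$$\int_{B_s}W\delta E^2\lesssim\int_0^\infty\frac{m^2+y}{y^{1/2}(y+\tau)^2}\,dy\lesssim m^2\tau^{-3/2}+\tau^{-1/2}.\qquad∎$$

From now on $s$ is fixed, and constants may depend on it.

## 5. Balance of force and torque

**Lemma 4.** *For small $\varepsilon$, $m\lesssim1/L$.*

*Proof.* Put $Y=Z+(1+m)/\rho$. Lemma 3 with $\tau=1$ gives $\int_{B_s}\rho Y^2\lesssim(1+m)^2$. We have $\int_{B_s}\rho^{-1}\lesssim1$ and $\int_{B_s}\rho^{-3}\lesssim\varepsilon^{-1/2}$. So by Cauchy–Schwarz,
$$\int_{B_s}Y\lesssim1+m,\qquad \int_{B_s}\frac Y\rho\lesssim\varepsilon^{-1/4}(1+m). \tag{15}$$

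Let $T(x')=\sigma n$ on the upper wall, where $n=(-\nabla z_1,1)$, so that $\nu\,dS=-n\,dx'$. The particle $D_1$ is free of force and torque, and by (2) the stress is bounded on the rest of $\partial D_1$. Hence
$$\int_{B_s}T=O(1),\qquad \int_{B_s}(x_jT_3-z_1T_j)=O(1)\quad(j=1,2). \tag{16}$$

Now $\sigma=2e(v)+2e(w)-(P+q)I$. By (7), all entries of $\nabla v$ are $O(E)$, except
$$\partial_3v'=\frac{a'}\delta+O\big(\rho^{-1}+\rho^2|\nabla P|\big).$$
Using (5), $E\le Y$ and $|\nabla z_1|\lesssim\rho$, we therefore have
$$T_3=\frac{c_0a_3+c_1b_1x_1+c_2b_2x_2}{\gamma^2}+O\Big(\frac Y\rho\Big),\qquad 
T'=\frac{a'}\delta+O\Big(\frac{|b|+|a_3|/\sqrt\varepsilon}{\gamma}+Y\Big). \tag{17}$$
In particular $|z_1T'|\lesssim m+Y$.

The function $\gamma$ is even in each variable, and
$$\int_{B_s}\gamma^{-2}\simeq\varepsilon^{-1},\qquad \int_{B_s}x_j^2\gamma^{-2}\simeq\int_{B_s}\gamma^{-1}\simeq\int_{B_s}\delta^{-1}\simeq L .$$
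Insert (17) into (16) and use (15). The vertical force, the two torques and the horizontal force give, in that order,
$$\frac{|a_3|}{\sqrt\varepsilon}\lesssim\varepsilon^{1/4}(1+m),\qquad |b|\lesssim\frac{1+m}L,\qquad |a'|\lesssim|b|+\frac{|a_3|}{\sqrt\varepsilon}+\frac{1+m}L. \tag{18}$$
Thus $m\le C(1+m)/L$. This proves the lemma once $L\ge2C$. ∎

## 6. Proof of Theorem 1

By (2) it suffices to consider $|x'|<s/2$. Apply Lemma 3 with $\tau=\gamma(x')$. On $K(x')\subset\Omega_s$ we have $W\simeq\tau^{-5/2}$, so
$$\int_{K(x')}|\nabla w|^2\lesssim m^2\tau+\tau^2\lesssim M^2\rho^2 .$$
Then (10) gives $G\lesssim M\rho^{-2}$. Adding the bounds for $v$, $P$ and $U_2$, we get
$$|\nabla u|\lesssim M\rho^{-2},\qquad |\nabla^2u|+|\nabla p|\lesssim M\rho^{-4}.$$

To bound $p(x)$, integrate $|\nabla p|\lesssim m\rho^{-4}+\rho^{-3}$ vertically from $x$ to the upper wall. Then integrate radially along that wall to $|x'|=s/2$, where (2) applies. This gives $|p|\lesssim M\rho^{-3}$.

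Finally, $\rho^2\simeq\varepsilon+|x'|^2$. By Lemma 4 and $\sqrt\varepsilon\lesssim1/L$,
$$M=m+\rho\lesssim\frac{1+L|x'|}{L}.$$
This proves the pointwise bounds. The two $L^\infty$ bounds follow from them and $\sqrt\varepsilon\lesssim 1/L$. ∎

## 7. Complement: the lower bound

The same lemmas give the lower bound of [11, Theorem 1.4], with its exact constant.

Let $u^*$ minimize $\int_D|e(\cdot)|^2$ among divergence-free $H^1$ fields that equal $\varphi$ on $\partial D$ and agree with a single rigid motion on $D_1^0\cup D_2^0$. Let $\sigma^*$ be its stress. Let $F'\in\mathbb R^2$ be the horizontal force $\int_{\partial D_1^0}(\sigma^*\nu)'$.

**Proposition 5.** *Suppose $D=-D$, $D_2^0=-D_1^0$, and $\varphi$ is odd. Then, uniformly for $|x_3|\le\varepsilon/2$,*
$$\varepsilon L\,\partial_3u'(0',x_3)\longrightarrow\frac{\sqrt{\lambda_1\lambda_2}}{\pi\mu}\,F'\qquad(\varepsilon\to0).$$
*So the rate $1/(\varepsilon L)$ is attained whenever $F'\ne0$.*

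*Proof.* Again take $\mu=1$. By uniqueness $u$ is odd, so $\omega=0$. Also $H=0$. Hence $b=0$, $Q_2=0$ and $\partial_3v(0',x_3)=a/\varepsilon$. By Lemma 4, $r\to0$.

*Convergence to $u^*$.* Any weak $H^1$ limit $u^0$ of $u$ is admissible for the minimization. By (S), the stresses converge up to the boundary away from the origin. By Theorem 1, $|\nabla u^0|\lesssim|x'|^{-1}$ and $|p^0|\lesssim|x'|^{-2}$ in the cusp.

We check that $\int e(u^0):e(\zeta)=0$ for each admissible variation $\zeta$. If $\zeta$ is rigid in a neighbourhood of both particles, this follows by passing to the limit in (1). Subtracting such a field, constructed as in Section 2, we may assume $\zeta=0$ on both particles. Test the limit equation with $\zeta$, cut off at distance $\eta$ from the origin. By the Poincaré inequality in $x_3$, the cutoff error is
$$\lesssim\eta^{-3}\int_{\eta<|x|<2\eta}|\zeta|\lesssim\eta\|\nabla\zeta\|_{L^2}\to0.$$
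So $u^0=u^*$. The bounds above also show that the integral defining $F'$ converges absolutely.

*The sliding velocity.* For $\eta<s$, Cauchy–Schwarz gives $\int_{B_\eta}Y\lesssim\eta^{1/2}$. So (17) and (18) give
$$\int_{B_\eta}T'=a'\Big(\frac{\pi L}{\sqrt{\lambda_1\lambda_2}}+O_\eta(1)\Big)+O\big(\varepsilon^{1/4}L+\eta^{1/2}\big).$$
By force balance, the left side equals the integral of $(\sigma\nu)'$ over the rest of $\partial D_1$. Letting $\varepsilon\to0$ and then $\eta\to0$ gives $La'\to\sqrt{\lambda_1\lambda_2}\,F'/\pi$.

*The remainder.* Put $\tilde w(y)=Lw(\varepsilon y)$ and $\tilde q(y)=\varepsilon Lq(\varepsilon y)$. Lemma 3 with $\tau=\varepsilon$ bounds $\nabla\tilde w$, $\nabla^2\tilde w$ and $\nabla\tilde q$ in $L^2$ over $|y'|<\varepsilon^{-1/2}$. By (8), the rescaled source terms are $O(\sqrt\varepsilon)$ there.

By (S), along subsequences $\tilde w$ converges locally in $C^2$, up to the walls, to a Stokes flow in the slab $|y_3|<\frac12$. The limit has zero boundary values and the same $L^2$ bounds. Its derivative $(\partial_1\tilde w,\partial_1\tilde q)$ is thus a Stokes flow in $H^1_0\times L^2$, so the energy identity gives $\partial_1\tilde w=0$. Finite energy then forces $\tilde w=0$.

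Therefore $\varepsilon L\nabla w(0',x_3)\to0$ uniformly, and the claim follows from $u=U_2+v+w$. ∎

## References

1. H. Ammari, H. Kang, D. W. Kim, S. Yu, *Quantitative estimates for stress concentration of the Stokes flow between adjacent circular cylinders*, SIAM J. Math. Anal. 55 (2023), 3755–3806.
2. S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II*, Comm. Pure Appl. Math. 17 (1964), 35–92.
3. D. N. Arnold, F. Brezzi, M. Fortin, *A stable finite element for the Stokes equations*, Calcolo 21 (1984), 337–344.
4. R. G. Cox, *The motion of suspended particles almost in contact*, Int. J. Multiphase Flow 1 (1974), 343–371.
5. H. Dong, H. Li, H. Teng, P. Zhang, *Higher derivative estimates for Stokes equations with closely spaced rigid inclusions in three dimensions*, arXiv:2512.00866.
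6. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.
7. M. Giaquinta, G. Modica, *Non linear systems of the type of the stationary Navier–Stokes system*, J. Reine Angew. Math. 330 (1982), 173–214.
8. M. Hillairet, T. Kelaï, *Justification of lubrication approximation: an application to fluid/solid interactions*, arXiv:1506.04690.
9. O. A. Ladyzhenskaya, *The Mathematical Theory of Viscous Incompressible Flow*, 2nd ed., Gordon and Breach, 1969.
10. H. Li, L. Xu, *Estimates for stress concentration between two adjacent rigid inclusions in two-dimensional Stokes flow*, arXiv:2204.00254.
11. H. Li, L. Xu, *Estimates for stress concentration between two adjacent rigid inclusions in Stokes flow*, arXiv:2310.09498.
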